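\documentclass[centertags]{article}

\usepackage{amsmath,amsthm,amssymb}

\title{Nilpotent groups of twice differentiable diffeomorphisms of one-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Dpt}{\Diff^{\mathrm{pt}}}

\begin{document}
\maketitle

\begin{abstract}
A nilpotent group of $C^2$ diffeomorphisms of the interval or the circle is abelian, while Farb and Franks showed that in class $C^1$ every finitely generated, torsion-free nilpotent group occurs. We prove that all of these groups act faithfully by diffeomorphisms which are twice differentiable at every point, with no loss in the optimal H\"older exponent of the first derivative. Faithful twice differentiable actions also exist for all countable, torsion-free, locally nilpotent groups. Moreover, every action of a finitely generated, virtually nilpotent group on the line, circle or interval is topologically conjugate to a twice differentiable one.
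\end{abstract}

\section{Introduction}

Which nilpotent groups can act on a one-manifold depends on how many derivatives the action is required to have. In this paper we show that the existence of a second derivative at every point is no obstruction at all. Throughout, $M$ is the line $\R$, the circle $S^1$ or the interval $I=[0,1]$, and homeomorphisms preserve orientation.

Plante and Thurston \cite{PT} proved that nilpotent subgroups of $\Diff^2(I)$ are abelian, and the same holds on $S^1$ \cite{FF}. In the other direction, Farb and Franks \cite{FF} embedded every finitely generated, torsion-free nilpotent group $G$ in $\Diff^1(M)$. The gap between these results has since been studied on the H\"older scale \cite{CJN,Pa,JNR,ER}, where Escayola and Kleptsyn recently found the exact threshold. Following them, call $K<G$ a {\em stabilizer subgroup} of a central element $z\ne1$ if there is a chain
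\begin{equation}\label{eq:chain}
G=K_0\rhd K_1\rhd\dots\rhd K_m=K\rhd K_{m+1}
\end{equation}
with every $K_k/K_{k+1}\cong\Z$ and with $z\in K\setminus K_{m+1}$. Let $\gr(G/K)$ be the degree of polynomial growth of the Schreier graph $G/K$, and put $d(G)=\max_z\min_K\gr(G/K)$.

\begin{theorem}[Escayola--Kleptsyn \cite{EK}]\label{thm:EK}
Let $M=S^1$ or $I$, and let $G$ be a non-abelian, finitely generated, torsion-free nilpotent group. The supremum of the $\alpha$ for which $G$ embeds in $\Diff^{1+\alpha}(M)$ is $1/d(G)$.
\end{theorem}

Since $d(G)$ can be arbitrarily large, no H\"older class improves on $C^1$ for all $G$ at once. Our main result is that one can nevertheless gain a whole derivative.

We say that a $C^1$ diffeomorphism $f$ is {\em pointwise smooth} if for every point $x$ and every $N$ there is a polynomial $P$ with
\[
f'(y)=P(y-x)+O(|y-x|^N)\quad\text{as }y\to x.
\]
These diffeomorphisms form a group $\Dpt(M)$. Taking $N=2$ shows that {\em every element of $\Dpt(M)$ is twice differentiable at every point}.

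\begin{theorem}\label{thm:main}
Let $M=\R$, $S^1$ or $I$. Every finitely generated, torsion-free nilpotent group $G$ embeds in $\Dpt(M)$. The embedding can be chosen so that the elements of $G$ are $C^\infty$ off a fixed countable closed set, and are locally $C^{1+\alpha}$ for every $\alpha\in(0,1)$ with $\alpha\, d(G)<1$.
\end{theorem}

\noindent
{\bf Remark. } For non-abelian $G$ acting on $I$ or $S^1$ this is sharp in several ways. The second derivatives cannot all be bounded, or even integrable, and so ``twice'' cannot be replaced by ``three times'' (Proposition \ref{prop:bv}). The bound $1/d(G)$ cannot be raised, by Theorem \ref{thm:EK}.
\bigskip

The phenomenon is not confined to specially chosen actions. Parkhe \cite{Pa} showed that every action of a finitely generated, virtually nilpotent group on $M$ is conjugate to a $C^1$ action. Here too a second derivative can be gained.

\begin{theorem}\label{thm:conj}
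Let $M=\R$, $S^1$ or $I$. Every finitely generated, virtually nilpotent subgroup of $\Homeo(M)$ is topologically conjugate to a subgroup of $\Dpt(M)$.
\end{theorem}

\noindent
{\bf Infinitely generated and residually nilpotent groups. }
Faithful $C^1$ actions are known for finitely generated, residually torsion-free nilpotent groups \cite{FF}, for the union of the integer unitriangular groups \cite{J}, and for all countable left-orderable groups of locally subexponential growth \cite{KMST}. In \S\ref{section:countable} we prove the following.

\begin{theorem}\label{thm:countable}
Let $M=\R$, $S^1$ or $I$. Then $\Dpt(M)$ contains every countable, torsion-free, locally nilpotent group. More generally, it contains every countable group in which each nontrivial element survives in a quotient that is either
\begin{enumerate}
\item torsion-free and locally nilpotent, or
\item finitely generated, virtually nilpotent and left-orderable.
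\end{enumerate}
\end{theorem}

Countability cannot be dropped (Proposition \ref{prop:uncountable}). The theorem applies to the Grigorchuk--Mach\`\i\ group, whose elements are separated by virtually nilpotent quotients acting faithfully on the lexicographically ordered sets $\Z^n$ \cite{N1}. So there is a group of twice differentiable diffeomorphisms of $I$ with intermediate growth, although Navas \cite{N1} proved that $\Diff^{1+\alpha}(I)$ has no such subgroup for any $\alpha>0$.

We do not know whether Theorem \ref{thm:conj} extends to countable locally nilpotent groups, or to groups of subexponential growth.

\section{Constructions}

This section contains the proof of Theorem \ref{thm:main}. The letters $C$ and $c$ denote positive constants which may change from line to line.

\subsection{Some elementary observations}\label{section:elementary}

A $C^1$ diffeomorphism $f$ is {\em flat} at $x$ if $\log f'(y)=O(|y-x|^N)$ for every $N$. A diffeomorphism between compact intervals is {\em good} if it is pointwise smooth and flat at both endpoints. Taylor expansions can be integrated, composed and inverted, so pointwise smooth maps and good maps are closed under composition and inversion. Finitely many good maps placed side by side form a good map.

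An action on $I$ by good maps gives a pointwise smooth action on $S^1$ by identifying the endpoints, and one on $\R$ by deleting them. Hence for Theorems \ref{thm:main} and \ref{thm:countable} it suffices to construct actions on $I$ by good maps.

\begin{lem}\label{lem:glue}
Let $f$ be a homeomorphism between intervals, and let $\Sigma$ be a closed subset of its domain. Suppose that $f$ preserves the Lebesgue measure of Borel subsets of $\Sigma$, and is a pointwise smooth diffeomorphism on each component of the complement. Let $\psi=\log f'$ off $\Sigma$ and $\psi=0$ on $\Sigma$. If $\psi(y)=O(|y-x|^N)$ as $y\to x$ for every $x\in\Sigma$ and every $N$, then $f$ is pointwise smooth and is flat at each point of $\Sigma$.
\end{lem}

\begin{proof}
The function $\psi$ is continuous and $f(b)-f(a)=\int_a^b e^\psi$. So $f'=e^\psi$ everywhere.
\end{proof}

We will use a form of the Muller--Tsuboi flattening trick (see \cite{T1}). Put $\delta(y)=\min(y,1-y)$. Fix a $C^\infty$ diffeomorphism $\theta:\R\to(0,1)$ with
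\[
\delta(\theta(\xi))=\frac1{\log\log|\xi|}\quad\text{for large }|\xi|.
\]
Then $\theta'$, $\theta''$ and $(\log\theta')''$ are bounded, and for all $\eps>0$ and all $N$,
\begin{gather}
|(\log\theta')'(\xi)|\le \frac{C}{1+|\xi|},\qquad
\theta'(\xi)\ge c_\eps(1+|\xi|)^{-1-\eps},\label{eq:theta}\\
(1+|\xi|)^{-\eps}\le C_{\eps,N}\,\delta(\theta(\xi))^N.\label{eq:slow}
\end{gather}
For a homeomorphism $F$ of $\R$, let $\bar F$ be the extension of $\theta F\theta^{-1}$ to $I$. If $F$ is a $C^1$ diffeomorphism then
\begin{equation}\label{eq:bar}
\log\bar F'(\theta(\xi))=\log F'(\xi)+\log\theta'(F(\xi))-\log\theta'(\xi).
\end{equation}
At a small distance $y$ from an endpoint of $I$, the images under $\theta$ of the vector fields $\xi\partial_\xi$ and $\partial_\xi$ have sizes $y^2e^{-1/y}$ and $y^2e^{-1/y}\exp(-e^{1/y})$. They are therefore smooth on $I$ and vanish to infinite order at the endpoints. Thus $A\mapsto\bar A$ is a $C^\infty$ action of the orientation-preserving affine group on $I$ by good maps.

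\subsection{Twice differentiable actions on $M$}

We first describe the strategy. As in \cite{Pi,T2,FF,EK}, the group will permute a nested family of intervals, indexed here by the cosets of the subgroups in (\ref{eq:chain}). Topologically this is the action used in \cite{EK}. We identify the interior of each interval with $\R$ by means of $\theta$, and cut this line into equal pieces to get the intervals of the next level. The group then acts by affine maps between these lines, and the affine maps tend to the identity at a polynomial rate. The pieces approach the ends of their parent interval so slowly that, by (\ref{eq:slow}), any polynomial rate is flat there.

Fix a finite symmetric generating set of $G$, with word length $|g|$ and balls $B(R)$. Fix a central element $z\neq1$ and a chain (\ref{eq:chain}). Let $D=\gr(G/K)$, and for $0\le k\le m$ let $\chi_k:K_k\to\Z$ be a surjective homomorphism with kernel $K_{k+1}$. The next lemma is a weak form of the growth formula of \cite{EK}.

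\begin{lem}\label{lem:weights}
There are integers $w_0,\dots,w_m\ge1$ such that $|\chi_k(x)|\le C|x|^{w_k}$ for $x\in K_k$, and $w_0+\dots+w_{m-1}\le D$.
\end{lem}

\begin{proof}
Let $\mathfrak g=\mathfrak g_1\supset\mathfrak g_2\supset\cdots$ be the lower central series of the rational Mal'cev Lie algebra of $G$. We use two standard estimates for $x\in G$ (see \cite{Gu,O}). The image of $\log x$ in $\mathfrak g/\mathfrak g_{j+1}$ has norm $O(|x|^j)$. If $\log x\in\mathfrak g_j$, then $|x^n|=O(n^{1/j})$.

The homomorphism $\chi_k$ is given by a linear functional on the span $\mathfrak k_k$ of $\log K_k$. Let $w_k$ be the largest $j$ for which this functional is nonzero on $\mathfrak k_k\cap\mathfrak g_j$. It extends to a functional on $\mathfrak g$ vanishing on $\mathfrak g_{w_k+1}$, which proves the first assertion.

Every vector of $\mathfrak k_k$ has a positive multiple in $\log K_k$. So there is $x_k\in K_k$ with $\log x_k\in\mathfrak g_{w_k}$ and $\chi_k(x_k)\ne0$. The products $x_0^{n_0}\cdots x_{m-1}^{n_{m-1}}$ with $0\le n_k\le R^{w_k}$ have length $O(R)$. Applying $\chi_0,\chi_1,\dots$ in turn shows that they lie in distinct left cosets of $K$. This proves the second assertion.
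\end{proof}

A coset $v\in G/K_k$ has {\em level} $k$, and its {\em children} are the cosets of $K_{k+1}$ contained in it. For $v$ of level $k\le m$ put
\[
|v|=1+\min_{g\in v}|g|,\qquad \sigma_v=|v|^{w_k}.
\]

\begin{lem}\label{lem:xi}
For the cosets $v$ of each level $k\le m$ there are functions $\xi_v:v\to\R$ with the following properties.
\begin{enumerate}
\item $\xi_v(gx)=\xi_v(g)+\chi_k(x)/\sigma_v$ for $g\in v$ and $x\in K_k$.
\item $\sigma_v(1+|\xi_v(g)|)\le C(1+|g|)^{w_k}$ for $g\in v$.
\item For $s\in G$ there is a unique affine map $A_{s,v}(\xi)=a\xi+b$ with $A_{s,v}(\xi_v(g))=\xi_{sv}(sg)$ for all $g\in v$. Its slope is $a=\sigma_v/\sigma_{sv}$. If $s$ is a generator then $|\log a|+|b|\le C/|v|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu_v$ be the probability measure on $v$ proportional to $p_v(h)=\max(0,3|v|-|h|)$, and define
\[
\xi_v(g)=\frac1{\sigma_v}\sum_{h\in v}\mu_v(h)\,\chi_k(h^{-1}g).
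\]
Property (1) is clear, and (2) follows from Lemma \ref{lem:weights} and $|v|\le1+|g|$. By (1) the map $A_{s,v}$ exists and has the stated slope, and for any $g\in v$,
\begin{equation}\label{eq:b}
\sigma_{sv}\,b=\sum_{h\in v}\big(\mu_{sv}(sh)-\mu_v(h)\big)\chi_k(h^{-1}g).
\end{equation}

Let $s$ be a generator and put $R=|v|$. Since $|sv|$ and $R$ differ by at most $1$, we have $|\log a|\le C/R$. Take $g$ to be a shortest element of $v$. The difference $|p_{sv}(sh)-p_v(h)|$ is at most $4$, and both terms vanish unless $|h|\le7R$. Hence
\[
\sum_{h\in v}|p_{sv}(sh)-p_v(h)|\le4\,\#(K_k\cap B(8R)),\qquad
\sum_{h\in v}p_v(h)\ge R\,\#(K_k\cap B(R)).
\]
The size of $B(R)$ is comparable to a power of $R$ \cite{Gu}, so $B(8R)$ is covered by a bounded number of left translates of $B(R/2)$. Each translate contains at most $\#(K_k\cap B(R))$ points of $K_k$. It follows that $\sum_h|\mu_{sv}(sh)-\mu_v(h)|\le C/R$. In the nonzero terms of (\ref{eq:b}) we have $|\chi_k(h^{-1}g)|\le C\sigma_v$, and so $|b|\le C/R$.
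\end{proof}

We now define smooth embeddings $c_v:I\to I$, with images $I_v$, for all cosets of level at most $m$. Let $c_G$ be the identity. If $v'=gK_{k+1}$ is a child of $v$, put
\[
c_{v'}(y)=c_v\big(\theta(\xi_v(g)+y/\sigma_v)\big).
\]
By Lemma \ref{lem:xi}(1) this does not depend on the choice of $g\in v'$, and the intervals $I_{v'}$ of the children tile the interior of $I_v$ in the order type of $\Z$.

Each $c_v$ is a composition of at most $m$ maps $y\mapsto\theta(\xi+y/\sigma)$ with $\sigma\ge1$. Therefore the first two derivatives of $\log c_v'$ are bounded independently of $v$. In particular $c_v'$ is comparable to $|I_v|$. Taking $g$ shortest in $v'$, we get from (\ref{eq:theta}) and Lemma \ref{lem:xi}(2) that
\[
|I_{v'}|\ge c\,|I_v|\,\frac{\theta'(\xi_v(g))}{\sigma_v}\ge c_\eps|I_v|\,|v'|^{-(1+\eps)w_k}.
\]
Since $|v'|\ge|v|$, Lemma \ref{lem:weights} gives, at every level up to $m$,
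\begin{equation}\label{eq:length}
|I_v|\ge c_\eps|v|^{-(1+\eps)D}.
\end{equation}

Let $\Sigma_k$ be the complement in $I$ of the interiors of the intervals of level $k$. This closed set consists of the endpoints of the intervals of level at most $k$, so it is countable. For $s\in G$ let $e_k(s)$ be the homeomorphism of $I$ which fixes $\Sigma_k$ and equals $c_v\bar A_{s,v}c_v^{-1}$ on each $I_v$ of level $k$.

\begin{lem}\label{lem:action}
The formula $\Phi(s)=e_0(s)e_1(s)\cdots e_m(s)$ defines an action of $G$ on $I$. It is $C^\infty$ off $\Sigma_m$, and $\Phi(z)$ has infinite order.
\end{lem}

\begin{proof}
We claim that $e_0(s)\cdots e_k(s)=c_{sv}\bar A_{s,v}c_v^{-1}$ on each $I_v$ of level $k$. This is clear for $k=0$. Suppose it holds for $k<m$. Since
\[
A_{s,v}(\xi_v(g)+y/\sigma_v)=\xi_{sv}(sg)+y/\sigma_{sv},
\]
the map $e_0(s)\cdots e_k(s)$ equals $c_{sv'}c_{v'}^{-1}$ on $I_{v'}$ for each child $v'$ of $v$. The claim for $k+1$ follows.

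The intervals of level $m$ have dense union and $A_{ss',v}=A_{s,s'v}A_{s',v}$, so $\Phi$ is an action. It is smooth on each of these intervals. Finally, $A_{z,K}$ is the translation by $\chi_m(z)\ne0$.
\end{proof}

\begin{prop}\label{prop:regular}
For each generator $s$ and each $k\le m$, the map $e_k(s)$ is good. It is $C^{1+\alpha}$ for every $\alpha\in(0,1)$ with $\alpha D<1$.
\end{prop}

\begin{proof}
Let $\psi=\log e_k(s)'$ off $\Sigma_k$ and $\psi=0$ on $\Sigma_k$. On an interval $I_v$ of level $k$ the map $e_k(s)$ is smooth and good, and
\[
\psi(c_v(y))=\log\bar A_{s,v}'(y)+\log c_v'(\bar A_{s,v}(y))-\log c_v'(y).
\]
By Lemma \ref{lem:xi}(3) the maps $A_{s,v}$ lie in a compact part of the affine group, and $\bar A_{s,v}$ is within $C/|v|$ of the identity in the $C^2$ norm. Therefore
\begin{equation}\label{eq:psi}
|\psi|\le\frac C{|v|}\quad\text{and}\quad|\psi'|\le\frac{C}{|v|\,|I_v|}\quad\text{on }I_v.
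\end{equation}

Let $x\in\Sigma_k$, and consider one side of $x$ in $I$. On that side there is an interval $I_u$, of some level $j\le k$, having $x$ as an endpoint. If $j=k$ then $e_k(s)$ is flat at $x$ from that side. Suppose $j<k$, and let $y=c_u(\theta(\xi))$ lie in an interval $I_v\subset I_u$ of level $k$. Let $u'$ be the child of $u$ containing $v$, and let $g$ be a shortest element of $u'$. Then $|\xi-\xi_u(g)|\le1$, so Lemma \ref{lem:xi}(2) gives $1+|\xi|\le C|u'|^{w_j}\le C|v|^{w_j}$. By (\ref{eq:psi}) and (\ref{eq:slow}),
\[
|\psi(y)|\le C(1+|\xi|)^{-1/w_j}\le C_N\,\delta(\theta(\xi))^N\le C_{N,u}|y-x|^N.
\]
Lemma \ref{lem:glue} now shows that $e_k(s)$ is good.

By (\ref{eq:psi}) the $\alpha$-H\"older constant of $\psi$ on $I_v$ is at most $C/(|v|\,|I_v|^\alpha)$. This is bounded independently of $v$, by (\ref{eq:length}) with $\eps$ so small that $(1+\eps)\alpha D\le1$. Since $\psi$ vanishes on $\Sigma_k$, it is $\alpha$-H\"older on $I$.
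\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each central $z\ne1$ we can choose the chain so that $D\le d(G)$. We obtain an action by good maps, with all the required regularity, in which $z$ has infinite order. The center of $G$ is free abelian of finite rank. So, by induction on the rank of the kernel, finitely many of these actions placed side by side are faithful on the center. The resulting action is faithful, because a nontrivial normal subgroup of a nilpotent group meets the center nontrivially.
\end{proof}

\section{Smoothing arbitrary actions}

A general action presents two new difficulties. There may be infinitely many orbits of intervals. Also, the intervals may be the gaps of a Cantor set, and no choice of lengths makes them approach every point of that set slowly.

We deal with the first difficulty by proving, inductively, that an action has a whole path of good conjugates tending quickly to the trivial action. Each interval can then be given its own position on the path. We deal with the second by letting this position change only across a sparse set of gaps, which does approach every point slowly. From now on, {\em almost all} means all but finitely many.

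\subsection{Shrinking families}

For any $C^1$ diffeomorphism $f$ put $\|f\|_0=\sup|\log f'|$. For a diffeomorphism of $I$ put
\[
\|f\|_N=\sup_{0<y<1}\frac{|\log f'(y)|}{\delta(y)^N}.
\]
If $\|f_i\|_N\le\eps$ for $1\le i\le n$, and $n\eps\le1/2$, then
\begin{equation}\label{eq:word}
\|f_n\cdots f_1\|_N\le2^Nn\eps,
\end{equation}
because the partial products are $2$-Lipschitz and so at most double $\delta(y)$.

\begin{defn}
Let a countable group $H$ act on a compact interval $J$. A {\em shrinking family of exponent} $a\ge1$ is a family of homeomorphisms $\phi_t:J\to I$, defined for all $t\ge t_0$ for some $t_0\ge1$, such that:
\begin{enumerate}
\item[\rm(S1)] $\phi_sh\phi_t^{-1}$ is good for all $h\in H$ and all $s,t$;
\item[\rm(S2)] $\|\phi_s\phi_t^{-1}\|_0\le|s^a-t^a|$ for all $s,t$;
\item[\rm(S3)] for each $h$ and $N$, we have $\|\phi_th\phi_t^{-1}\|_N\le e^{-t}$ for all large $t$.
\end{enumerate}
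\end{defn}

Suppose a family satisfies (S1), satisfies (S2) up to a constant factor, and satisfies (S3) with a bound $Ce^{-\beta t}$, where $C$ and $\beta>0$ may depend on $h$ and $N$. Then $t\mapsto\phi_{t^2}$, for large $t$, is a shrinking family of exponent $2a+1$. We refer to this step as {\em reparametrizing}.

\begin{lem}\label{lem:fixed}
Suppose that the action of $H$ on the closure of each component of $J\setminus\Fix(H)$ has a shrinking family of exponent $a$. Then the action on $J$ has one of exponent $2a+1$.
\end{lem}

\begin{proof}
We may take $J=I$. Let $J_1,J_2,\dots$ be the closures of the components, with families $\phi^1,\phi^2,\dots$, and enumerate $H$. Choose $t_i\ge i$ so large that $e^{-t_i/2}\le|J_i|^i$, and that for $t\ge t_i$ the map $\phi^i_t$ is defined and satisfies the inequality in (S3) for $N\le i$ and the first $i$ elements of $H$. Let $\phi_t$ be the identity on $\Fix(H)$. On $J_i$ let it be $\phi^i_{\max(t,t_i)}$ followed by the affine map $I\to J_i$.

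The map $\phi_s\phi_t^{-1}$ is the identity outside finitely many $J_i$, so it is good, and it satisfies (S2). Fix $h$ and $N$. For almost all $i$ we have, for all $t$,
\[
|\log(\phi_th\phi_t^{-1})'(y)|\le e^{-t/2}\dist(y,\partial J_i)^N\quad\text{for }y\in J_i.
\]
On the remaining $J_i$ the map is good for all $t$, and the same inequality holds for large $t$. Lemma \ref{lem:glue} with $\Sigma=\Fix(H)$ gives (S1), and reparametrizing finishes the proof.
\end{proof}

To change the length of an interval we use a variant of the Yoccoz family that appears in \cite{FF}.

\begin{lem}\label{lem:Y}
There are good $C^\infty$ diffeomorphisms $Y_\ell:I\to[0,\ell]$, for $0<\ell\le1$, such that for every $C^1$ diffeomorphism $f$ of $I$:
\begin{enumerate}
\item $\|Y_{\ell'}fY_\ell^{-1}\|_0\le C(\|f\|_0+|\log(\ell'/\ell)|)$;
\item if $\|f\|_N\le1$ then $|\log(Y_\ell fY_\ell^{-1})'(x)|\le C_N\ell^{-2N}\|f\|_N\dist(x,\{0,\ell\})^N$.
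\end{enumerate}
\end{lem}

\begin{proof}
Fix a $C^\infty$ diffeomorphism $\zeta:\R\to(0,1)$ with $\delta(\zeta(x))=1/|x|$ for large $|x|$, and put $Y_\ell(\zeta(x))=\ell\zeta(\ell x)$. Then $Y_\ell$ is a translation near each endpoint, and
\[
\log Y_\ell'(\zeta(x))=2\log\ell+\log\zeta'(\ell x)-\log\zeta'(x).
\]
Here $\zeta'(x)$ is comparable to $(1+|x|)^{-2}$, and $|(\log\zeta')'(x)|\le C/(1+|x|)$. It follows that
\[
Y_\ell'\ge c\ell^2,\qquad|\ell\,\partial_\ell\log Y_\ell'|\le C,\qquad|\partial_y\log Y_\ell'(y)|\le\frac C{y(1-y)}.
\]
Hence $|\log(Y_{\ell'}fY_\ell^{-1})'|$ at the point $Y_\ell(y)$ is at most
\[
|\log f'(y)|+C\Big|\log\frac{\ell'}\ell\Big|+C\Big|\log\frac{f(y)}y\Big|+C\Big|\log\frac{1-f(y)}{1-y}\Big|.
\]
The last two logarithms are at most $\|f\|_0$ in absolute value, by the mean value theorem. This gives (1). If $\|f\|_N\le1$ then $|f(y)-y|\le2\|f\|_N\delta(y)^{N+1}$, so they are at most $C\|f\|_N\delta(y)^N$. Since $\delta(y)\le C\ell^{-2}\dist(Y_\ell(y),\{0,\ell\})$, we get (2).
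\end{proof}

\subsection{The inductive step}\label{section:step}

Let a countable group $H$ act on $L$, which is an open interval or a circle. Accordingly let $T=\R$ or $T=\R/\Z$, and write $|p|$ for the distance from $p\in T$ to $0$. Let $\tau:H\to T$ be a homomorphism with image $\Lambda$ and kernel $K$. We consider actions of two types.

\medskip\noindent
{\em Dense type.} The group $\Lambda$ is dense, and there is a continuous monotone surjection $\pi:L\to T$, of degree one if $L$ is a circle, with $\pi(hx)=\pi(x)+\tau(h)$. Let $P$ be the countable set of $p\in T$ for which $J_p=\pi^{-1}(p)$ is a nondegenerate interval.

\medskip\noindent
{\em Cyclic type.} Here $T=\R$ and $\Lambda=P=\Z$, and $L$ is a union of consecutive compact intervals $J_p$ with $hJ_p=J_{p+\tau(h)}$. Let $\pi=p$ on $J_p$ minus its right endpoint.

\medskip
Choose representatives $p_1,p_2,\dots$ of the $\Lambda$-orbits in $P$, and elements $h_\lambda\in\tau^{-1}(\lambda)$ with $h_0=1$. Assume that for each $i$ the action of $K$ on $J_{p_i}$ has a shrinking family $\phi^i$, of an exponent $a$ independent of $i$. For $p=p_i+\lambda$ we identify $J_p$ with $J_{p_i}$ by $h_\lambda$, and we write $\phi^{(p)}$ for $\phi^i$. With these identifications, $h:J_p\to J_{p+\tau(h)}$ becomes the element
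\[
k(h,p)=h_{\lambda+\tau(h)}^{-1}\,h\,h_\lambda\in K.
\]

\begin{defn}
A {\em height function} is a function $r:P\to[1,\infty)$ such that $\phi^{(p)}_{t^2}$ is defined for $t\ge r(p)$, and the following hold.
\begin{enumerate}
\item[\rm(H1)] $\sum_p(1+|p|)e^{-r(p)}<\infty$.
\item[\rm(H2)] For each $h$ and $N$, almost all $p$ satisfy
\[
\big\|\phi^{(p)}_{t^2}\,k(h,p)\,(\phi^{(p)}_{t^2})^{-1}\big\|_N\le e^{-t^2/2}\quad\text{for all }t\ge r(p).
\]
\item[\rm(H3)] For each $\lambda\in\Lambda$ there are $C,\gamma>0$ with $|r(p+\lambda)-r(p)|\le Ce^{-\gamma r(p)}$ for all $p$.
\item[\rm(H4)] For each $\lambda\in\Lambda$ and $x\in T$, almost all $p$ with $r(p+\lambda)\ne r(p)$ satisfy $|p-x|\ge1/r(p)$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:step}
Suppose that a height function exists. If $L$ is a circle, the action is conjugate to one by pointwise smooth diffeomorphisms. If $L$ is an interval, the action on its two-point compactification has a shrinking family of exponent $4a+1$.
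\end{prop}

\begin{proof}
For $t\ge1$ put $r_t(p)=\max(t,r(p))$. Let $\ell_t(p)=e^{-r_t(p)}$ in the dense type and $\ell_t(p)=1$ in the cyclic type. We define a measure on $L$ by pulling back Lebesgue measure: on $J_p$ we use the map $Y_{\ell_t(p)}\phi^{(p)}_{r_t(p)^2}$, and off the $J_p$ we use $\pi$. This measure has full support and no atoms, and by (H1) it is finite on compact sets. Integrating it from a base point independent of $t$ gives a homeomorphism $X_t$ from $L$ onto $\R$ or onto a circle. Write $B_p=X_t(J_p)$.

\medskip\noindent
{\em Step 1: the action in the coordinate $X_t$.}
Fix $h\in H$, and let $\lambda=\tau(h)$ and $F=X_thX_t^{-1}$. Constants may depend on $h$, but not on $p$ or $t$. Put $\rho=r_t(p)$ and $\rho'=r_t(p+\lambda)$. Up to translations,
\[
F|_{B_p}=Y_{\ell_t(p+\lambda)}\circ\phi^{(p)}_{\rho'^2}(\phi^{(p)}_{\rho^2})^{-1}\circ f_p\circ Y_{\ell_t(p)}^{-1},
\qquad f_p=\phi^{(p)}_{\rho^2}\,k(h,p)\,(\phi^{(p)}_{\rho^2})^{-1}.
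\]
In particular $F|_{B_p}$ is good. If $\rho\ne\rho'$ then $t<\max(r(p),r(p+\lambda))$, so that $\rho\le r(p)+C$. Hence (H3) gives $|\rho'-\rho|\le Ce^{-\gamma\rho}$ in all cases. By Lemma \ref{lem:Y}(1), (S2) and (H2), there is $\beta\in(0,1)$ such that
\begin{equation}\label{eq:block}
\sup_{B_p}|\log F'|\le C\big(e^{-\rho^2/2}+\rho^{2a}e^{-\gamma\rho}\big)\le Ce^{-2\beta\rho}
\end{equation}
for all $p$ outside a finite set independent of $t$. By (S3), when $t$ is large (\ref{eq:block}) holds for every $p$.

We claim that $F$ is pointwise smooth. In the cyclic type this is clear. In the dense type let $\Sigma$ be the complement of the interiors of the $B_p$. The map $F$ preserves measure on $\Sigma$. Fix $x\in\Sigma$ and $N$. By Lemma \ref{lem:glue} it suffices to bound $|\log F'(y)|/|y-x|^N$ for $y\in B_p$, uniformly in $p$. Since each $F|_{B_p}$ is good, we may ignore finitely many $p$.

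If $r(p+\lambda)=r(p)$, then Lemma \ref{lem:Y}(2) and (H2) give
\[
|\log F'(y)|\le C_Ne^{2N\rho-\rho^2/2}\dist(y,\partial B_p)^N\le C_N'|y-x|^N.
\]
If $r(p+\lambda)\ne r(p)$, we use (H4) and the fact that $\pi X_t^{-1}$ is $1$-Lipschitz to get
\[
|y-x|\ge|p-\pi X_t^{-1}(x)|\ge1/\rho.
\]
Then (\ref{eq:block}) gives $|\log F'(y)|\le C_N\rho^{-N}\le C_N|y-x|^N$. This proves the claim, and shows that $F'=1$ off the $B_p$. If $L$ is a circle, we rescale it to length one and are done.

\medskip\noindent
{\em Step 2: compactification.}
Now let $T=\R$, and let $\phi_t$ be the extension of $\theta(e^{-t}X_t)$ to the compactification of $L$. The function $X_t-\pi$ is bounded uniformly in $t$. So $|F(x)-x|\le C$, and by (H1) we have $1+|x|\le Ce^{r(p)}$ for $x\in B_p$.

We have $\phi_th\phi_t^{-1}=\bar E$, where $E(\xi)=e^{-t}F(e^t\xi)$. This map moves points by at most $Ce^{-t}$. Since $2\rho\ge t+r(p)$, the estimates (\ref{eq:block}), (\ref{eq:bar}), (\ref{eq:theta}) and (\ref{eq:slow}) give
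\[
|\log\bar E'(\theta(\xi))|\le Ce^{-\beta t}(1+|\xi|)^{-\beta}\le C_Ne^{-\beta t}\delta(\theta(\xi))^N.
\]
For every $t$ this holds when $|\xi|$ is large, so $\bar E$ is good by Lemma \ref{lem:glue}. For large $t$ it holds for all $\xi$, so $\|\bar E\|_N\le C_Ne^{-\beta t}$.

It remains to compare two parameters $s$ and $t$. Their measures differ only on the finitely many $J_p$ with $r(p)<\max(s,t)$. The map $X_sX_t^{-1}$ is good on each of the corresponding $B_p$, and is a translation on each component of their complement. Thus $E_*(\xi)=e^{-s}X_sX_t^{-1}(e^t\xi)$ is pointwise smooth and is affine near each end of $\R$. Therefore $\phi_s\phi_t^{-1}=\bar E_*$ is good.

By Lemma \ref{lem:Y}(1) and (S2), $\|E_*\|_0\le C|s^{2a}-t^{2a}|$. Since $E_*(0)=0$, we have $|\log(E_*(\xi)/\xi)|\le\|E_*\|_0$ for $\xi\ne0$. So (\ref{eq:theta}) and (\ref{eq:bar}) give $\|\bar E_*\|_0\le C\|E_*\|_0$. Reparametrizing completes the proof.
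\end{proof}

\subsection{Sparse barriers}

To satisfy (H4) we need sets which cut every $\Lambda$-orbit into bounded pieces, with no point of $T$ close to infinitely many of the sets. The argument adapts the way in which Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST} derive hyperfiniteness from finite asymptotic dimension. That method in turn extends the orthogonal markers of Gao and Jackson \cite{GJ}.

Let $\Lambda<T$ be infinite and finitely generated. Write $\Lambda=\Lambda_0\oplus\Z\alpha_1\oplus\dots\oplus\Z\alpha_d$ with $\Lambda_0$ finite. Let $|\lambda|_\Lambda$ be word length with respect to the generators $\lambda_0+\sum n_j\alpha_j$, where $\lambda_0\in\Lambda_0$ and $|n_j|\le1$. Two points of $T$ are {\em $R$-close} if their difference lies in $\Lambda$ and has word length at most $R$. An {\em $R$-path} is a finite sequence whose consecutive terms are $R$-close, and a {\em path} is a $1$-path. A set $W\subset T$ is {\em $R$-thin} if there is $D$ such that the ends of every $R$-path in $W$ are $D$-close. The symbol $\dist$ still refers to the usual metric on $T$.

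\begin{lem}\label{lem:markers}
There are sets $U_n\subset T$ and numbers $\eps_n>0$, for $n\geq1$, such that each $T\setminus U_n$ is $1$-thin, and each $x\in T$ satisfies $\dist(x,U_n)\ge\eps_n$ for almost all $n$.
\end{lem}

\begin{proof}
We first show that for each $R$ there are $\eta>0$ and sets $V_j\subset V_j'$, for $1\le j\le4^d$, such that the $V_j$ cover $T$, each $V_j'$ is $R$-thin, and $V_j'$ contains the $\eta$-neighborhood of every point $R$-close to a point of $V_j$.

By Kronecker's theorem there are real numbers $q_1,\dots,q_d$ for which the matrix $(q_i\alpha_j)$ is congruent mod $1$ to an invertible matrix $A$ of operator norm less than $1/(16R)$ in the sup norm. When $T=\R/\Z$ we can take the $q_i$ to be integer multiples of $\#\Lambda_0$. The Lipschitz homomorphism $T\to\R^d/\Z^d$ given by $x\mapsto(q_1x,\dots,q_dx)$ sends $\lambda_0+\sum n_j\alpha_j$ to $A(n_1,\dots,n_d)$.

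Let the $V_j$ be the preimages of $4^d$ cubes of side $1/4$ covering the torus, and let the $V_j'$ be the preimages of the concentric cubes of side $1/2$. Then a small $\eta$ has the required property. The image of an $R$-path in $V_j'$ lifts to a sequence in $\R^d$ with steps shorter than $1/16$, which must stay in a single lift of the cube. Since $A$ is invertible, the total displacement of the $R$-path has bounded word length. So $V_j'$ is $R$-thin.

We now build $1$-thin sets $\emptyset=W_j^0\subset W_j^1\subset\cdots$ for each $j$. Suppose the ends of every path in every $W_j^{n-1}$ are $D$-close. Take $V_j$, $V_j'$ and $\eta=\eta_n$ as above for $R=D+2$. Let $\hat V_j$ be the union of $V_j$ with those path components of $W_j^{n-1}$ which contain a point $1$-close to a point of $V_j$. Let $U_j^n$ be the set of points outside $\hat V_j$ which are $1$-close to a point of $\hat V_j$. By construction $U_j^n$ is disjoint from $W_j^{n-1}$. Also $V_j'$ contains both $\hat V_j$ and the $\eta_n$-neighborhood of $U_j^n$.

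Put $W_j^n=W_j^{n-1}\cup V_j'$. This set is $1$-thin, because the successive visits to $V_j'$ of a path in it form an $R$-path. Put $U_n=\bigcup_jU_j^n$. A path which starts in $V_j$ and avoids $U_n$ stays in $\hat V_j\subset V_j'$. So $T\setminus U_n$ is $1$-thin.

For $n'>n$ the set $U_j^{n'}$ misses $W_j^n$, and hence is at distance at least $\eta_n$ from $U_j^n$. Let $\eps_n=\frac12\min(\eta_1,\dots,\eta_n)$. Then for each $x$ and $j$ there is at most one $n$ with $\dist(x,U_j^n)<\eps_n$.
\end{proof}

We will use the fact that a subgroup $K$ of a finitely generated, virtually nilpotent group $H$ is finitely generated and {\em polynomially distorted}: word length in $K$ is bounded by a polynomial in word length in $H$ (see \cite{O}).

\begin{lem}\label{lem:height}
In the setting of \S\ref{section:step}, suppose $H$ is finitely generated and virtually nilpotent. Choose the $h_\lambda$ to have word length at most $C|\lambda|_\Lambda$. Then a height function exists.
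\end{lem}

\begin{proof}
Take $U_n$ and $\eps_n$ from Lemma \ref{lem:markers}. Choose positive integers $D_n$ such that every path whose ends differ by an element of length at least $D_n$ meets $U_n$. Fix a finite symmetric generating set of $K$. Choose increasing integers $R_n$ with
\[
R_n\ge(D_n+1)^2,\qquad\log R_n\ge n+1/\eps_n.
\]
If the representative $p_n$ exists, we also require that $R_n\ge|p_n|$, and that for $t\ge\log R_n$ the map $\phi^n_{t^2}$ is defined and conjugates each generator of $K$ to a map $f$ with $\|f\|_n\le e^{-t^2}$.

For $p=p_i+\lambda$ put $\ang p=R_i+|\lambda|_\Lambda$. Define
\[
Z=\{p\in P:\ p\in U_n\text{ for some $n$ with }R_n\le\ang p\le2R_{n+1}\}.
\]
Let $u(p)$ be $R_i$ plus the least number of visits to $Z$, not counting the initial term, made by a path from $p_i$ to $p$. The values of $u$ at two $1$-close points differ by at most $1$, and they agree unless one of the points is in $Z$.

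We claim that $2u(p)\ge\ang p^{1/2}$. This is clear if $\ang p<2R_i$. Otherwise choose $n\ge i$ with $2R_n\le\ang p<2R_{n+1}$. The interval $[\ang p/2,\ang p]$ contains at least
\[
\frac{\ang p}{2(D_n+1)}-1\ge\frac{\ang p^{1/2}}2-1
\]
disjoint intervals of length $D_n$ with integer endpoints. For each of these, a path from $p_i$ to $p$ has a subpath on which $\ang\cdot$ runs from one endpoint to the other while staying in the interval. This subpath meets $U_n$, and hence $Z$. The claim follows.

Define $r(p)=(2d+6)\log(2u(p))$, so that $e^{r(p)}\ge\ang p^{d+3}$. In particular $r(p)\ge\log\ang p\ge\log R_i$. Property (H1) holds because $1+|p|\le C\ang p$ and
\[
\sum_p\ang p^{-d-2}\le C\sum_iR_i^{-2}<\infty.
\]
Property (H3) holds with $\gamma=1/(2d+6)$, because $|u(p+\lambda)-u(p)|\le|\lambda|_\Lambda$.

For (H2), fix $h$ and $N$, and let $t\ge r(p)$. By polynomial distortion there is $b$ such that $k(h,p)$ has length at most $C\ang p^b\le Ce^{bt}$ in $K$. For almost all $p$, the generators of $K$ conjugated by $\phi^{(p)}_{t^2}$ have $\|\cdot\|_N\le e^{-t^2}$. For $i\ge N$ this holds by the choice of $R_i$, and for each $i<N$ it follows from (S3), since $r(p)\to\infty$. Now (\ref{eq:word}) gives the bound $2^NCe^{bt-t^2}\le e^{-t^2/2}$ for almost all $p$.

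For (H4), suppose $r(p+\lambda)\ne r(p)$. Then $p+\mu\in Z$ for one of the finitely many $\mu$ with $|\mu|_\Lambda\le|\lambda|_\Lambda$. So $p+\mu\in U_n$ for some $n$ with $R_n\le\ang{p+\mu}\le2R_{n+1}$. Each $n$ arises from only finitely many $p$. Hence for almost all such $p$ the index $n$ is so large that
\[
|p-x|\ge\dist(x+\mu,U_n)\ge\eps_n\quad\text{and}\quad r(p)\ge\log(R_n-|\lambda|_\Lambda)\ge1/\eps_n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:conj}}

By a theorem of Plante \cite{Pl}, a finitely generated group of polynomial growth acting on an open interval preserves a nonzero Borel measure $\mu$ which is finite on compact sets. Let $\pi(x)$ be the signed measure of $[x_0,x)$, for a base point $x_0$. Then $\pi$ is nondecreasing and $\pi(hx)=\pi(x)+\tau(h)$, where $\tau$ is a homomorphism to $\R$, the {\em translation number}.

\begin{prop}\label{prop:family}
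Every action of a finitely generated, virtually nilpotent group $H$ on a compact interval has a shrinking family, whose exponent depends only on an upper bound for the Hirsch length of $H$.
\end{prop}

\begin{proof}
We use induction on the bound. A finite group acts trivially, and then a constant family will do. In general, by Lemma \ref{lem:fixed} we may assume that $H$ has no global fixed point in the interior $L$ of the interval. Every orbit in $L$ then accumulates at both ends, so $\Lambda=\tau(H)$ is nontrivial.

If $\Lambda$ is dense, the monotone map $\pi$ has dense image. It is therefore continuous and onto, and the action has dense type. Otherwise we scale $\mu$ so that $\Lambda=\Z$, and put $y_p=\sup\{x:\pi(x)<p\}$ for $p\in\Z$. Then $hy_p=y_{p+\tau(h)}$. The $y_p$ are distinct, because an element with a fixed point has translation number zero. So the action has cyclic type, with $J_p=[y_p,y_{p+1}]$.

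In both cases $\ker\tau$ has smaller Hirsch length than $H$. By induction its actions on the $J_p$ have shrinking families of a common exponent. Lemma \ref{lem:height} and Proposition \ref{prop:step} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
For $M=I$, conjugate by any member of a shrinking family. For $M=\R$, do the same on the two-point compactification and restrict to the interior.

Let $M=S^1$. If there is a finite orbit, cut the circle along it into compact intervals, which the group permutes transitively. Identify one of them with $I$ by a member of a shrinking family for its stabilizer. Transport this chart to the others by coset representatives. Every element then acts by good maps between unit intervals, and we reassemble the circle.

If there is no finite orbit, take an invariant probability measure, which exists by amenability. It has no atoms, so integrating it gives a continuous monotone map $\pi:S^1\to\R/\Z$ which semiconjugates the action to a group of rotations. This group is infinite, since otherwise the endpoints of the fibers over one of its orbits would form a finite invariant set. So the action has dense type. Apply Proposition \ref{prop:family} to $\ker\tau$, and then Lemma \ref{lem:height} and Proposition \ref{prop:step}.
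\end{proof}

\subsection{Locally nilpotent and residually nilpotent groups}\label{section:countable}

\begin{prop}\label{prop:local}
Let $G$ be a countable, torsion-free, locally nilpotent group, let $S\subset G$ be finite, and let $\eps>0$. Then $G$ acts faithfully on $I$ by good maps, with $\|g\|_0\le\eps$ for all $g\in S$.
\end{prop}

\begin{proof}
After taking the product with a free abelian group of countable rank, we may assume that $G$ has infinite rank. By the Mal'cev correspondence (see \cite{Kh}), $G$ embeds in the exponential of a locally nilpotent rational Lie algebra of countably infinite dimension. A proper subalgebra of a finite-dimensional nilpotent Lie algebra is an ideal of codimension one in a larger subalgebra. So we may assume that $G$ is the union of nilpotent groups $1=H_0<H_1<\cdots$ with $H_j=H_{j-1}\rtimes\Q$.

\medskip\noindent
{\em Step 1.} We construct compact intervals $\Delta_0\subset\Delta_1\subset\cdots$ and compatible faithful actions of $H_j$ on $\Delta_j$, each with a shrinking family. Let $\Delta_0$ be any interval. Suppose $K=H_{j-1}$ acts on $\Delta_{j-1}$ with shrinking family $\phi$. Write $H=H_j=K\rtimes\{f^q:q\in\Q\}$, with projection $\tau:H\to\Q$.

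Form a line $L$ by blowing up each rational $q\in\R$ to a copy $J_q$ of $\Delta_{j-1}$, where $J_0=\Delta_{j-1}$. Let $h\in H$ translate the irrational points by $\tau(h)$, and let it map $J_q$ to $J_{q+\tau(h)}$ by
\[
k(h,q)=f^{-q}\big(f^{-\tau(h)}h\big)f^q.
\]
This is a faithful action of dense type, with $P=\Q$ and $h_q=f^q$. Let $\Delta_j$ be the two-point compactification of $L$. By Proposition \ref{prop:step} we need only find a height function.

Enumerate $H$. Let $\Gamma_i$ be the group generated by $f^{1/i!}$ and the elements $f^{-\tau(h)}h$, where $h$ runs over the first $i$ elements of $H$. For these $h$, and for $q\in\frac1{i!}\Z$, the word length of $k(h,q)$ in $K\cap\Gamma_i$ is bounded by a polynomial in $|q|$. By (S3) and (\ref{eq:word}) there is $T_i\geq1$ such that, for these $h$ and $q$,
\[
\|\phi_{t^2}\,k(h,q)\,\phi_{t^2}^{-1}\|_i\le e^{-t^2/2}\quad\text{whenever }t\ge\max(T_i,\log(2+|q|)).
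\]
We take the $T_i$ increasing and so large that $\sum_i i!\,e^{-T_i/4}<\infty$. Let $i(q)$ be the least $i\geq1$ with $i!\,q\in\Z$, and define
\[
r(q)=\max\big(T_{i(q)},\,4\log(2+|q|)\big).
\]
Property (H1) follows from $e^{-r(q)}\le e^{-T_{i(q)}/4}(2+|q|)^{-3}$. For (H2), choose $i_0\ge N$ so that $h$ is among the first $i_0$ elements. Almost all $q$ have $r(q)\ge T_{i_0}$, and for these we apply the estimate above with $i=\max(i_0,i(q))$.

Now fix $\lambda\in\Q$. If $i(q)>i(\lambda)$ then $i(q+\lambda)=i(q)$. For almost all other $q$, both $r(q)$ and $r(q+\lambda)$ are given by the logarithmic term. So almost all $q$ with $r(q+\lambda)\ne r(q)$ satisfy
\[
|r(q+\lambda)-r(q)|\le\frac C{2+|q|}\quad\text{and}\quad r(q)\le4\log(2+|q|)+C.
\]
This gives (H3) with $\gamma=1/4$. By (H1), a bounded subset of $\R$ contains only finitely many such $q$. This gives (H4).

\medskip\noindent
{\em Step 2.} Choose $j_0$ with $S\subset H_{j_0}$, and finite sets $S=S_{j_0}\subset S_{j_0+1}\subset\cdots$ with $S_j\subset H_j$ whose union is $G$. We construct embeddings $\Psi_j:\Delta_j\to\R$ for $j\ge j_0$, each extending the one before. Each $\Psi_j$ will be a member of the shrinking family of $\Delta_j$ followed by a good map. Let $\Psi_{j_0}$ be a member of the family for which the elements of $S$ have $\|\cdot\|_0\le\eps$.

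Suppose $\Psi_{j-1}$ has image $[b,b']$. Fix a smooth diffeomorphism $\kappa:[0,\infty)\to[0,2^{-j})$ with $\kappa(x)=x$ near $0$ and $\kappa(x)=2^{-j}-1/\log\log x$ near $\infty$. Let $X_t$ be the coordinate on the interior of $\Delta_j$ from the proof of Proposition \ref{prop:step}, with $t$ large, and write $X_t(\Delta_{j-1})=[x_t,x_t']$. Extend $\Psi_{j-1}$ by $b'+\kappa(X_t-x_t')$ on the right of $\Delta_{j-1}$, by $b-\kappa(x_t-X_t)$ on the left, and by continuity at the ends.

The map $\Psi_jX_t^{-1}$ is good on $[x_t,x_t']$. Outside this interval it is smooth, and it is a translation near $x_t$ and near $x_t'$. So it is pointwise smooth. Near each end of $I$, the change of coordinates from $\theta(e^{-t}X_t)$ to $\Psi_j$ is a translate of $\bar A$ for some affine map $A$. This change of coordinates is therefore good, as required.

For $g\in S_{j-1}$, the map $X_tgX_t^{-1}$ preserves each interval $B_q$ and fixes all other points, so it moves points by at most $e^{-t}$. By (\ref{eq:block}), $\|X_tgX_t^{-1}\|_0\to0$ as $t\to\infty$. Since $\log\kappa'$ is Lipschitz, we can choose $t$ so that
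\[
|\log(\Psi_jg\Psi_j^{-1})'|\le\eps\,2^{-j^2}\quad\text{on the two new intervals, for all }g\in S_{j-1}.
\]

The images of the $\Psi_j$ fill a bounded open interval, on which $G$ acts faithfully by pointwise smooth maps. The intervals added at stage $j$ are at distance $2^{-j}$ from its ends. By Lemma \ref{lem:glue} every element extends to a good map of the closure, and we rescale this interval to $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:countable}]
We stack actions of quotients, as in \cite{FF}. Let $g_1,g_2,\dots$ be the nontrivial elements of the group. For each $n$ take a quotient of one of the two kinds in which $g_n$ survives. A countable left-orderable group acts faithfully on $I$ (see \cite{N2}). So by Proposition \ref{prop:local} or Proposition \ref{prop:family}, the quotient acts faithfully on $[2^{-n},2^{1-n}]$ by good maps with $\|g_i\|_0\le2^{-n^2}$ for $i\le n$. Together these actions give a faithful action on $I$. Each element is good, by Lemma \ref{lem:glue} with $\Sigma=\{0\}$.
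\end{proof}

\section{Restrictions}

We end with the two limits on our results that were mentioned in the introduction. The first is a direct consequence of known theorems.

\begin{prop}\label{prop:bv}
Let $G$ be a nilpotent group of twice differentiable diffeomorphisms of $I$ or $S^1$. If $G$ is generated by elements whose second derivatives are integrable, then $G$ is abelian.
\end{prop}

\begin{proof}
An everywhere differentiable function with integrable derivative is absolutely continuous. So $G$ lies in the group of $C^1$ diffeomorphisms whose derivatives have bounded variation. The Plante--Thurston theorem holds in this class on both $I$ and $S^1$ \cite[Chapter 4]{N2}.
\end{proof}

\begin{prop}\label{prop:uncountable}
There is a torsion-free, two-step nilpotent group of cardinality $\aleph_1$ which does not embed in $\Homeo(M)$ for $M=\R$, $S^1$ or $I$.
\end{prop}

\begin{proof}
Take generators $z$ and $a_i,b_i$, where $i$ runs over a set of cardinality $\aleph_1$. Impose $[a_i,b_i]=z$, and let all other pairs of generators commute. Suppose this group acts on $M$ with $z$ acting nontrivially. On the circle $z$ has a fixed point, because rotation number is a homomorphism on amenable groups. So in every case the components of $M\setminus\Fix(z)$ form a countable family of open intervals, which the group permutes. Let $L$ be one of them.

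By the pigeonhole principle there are $i\ne j$ with $a_iL=a_jL$ and $b_iL=b_jL$. Then $a=a_j^{-1}a_i$ and $b=b_j^{-1}b_i$ preserve $L$, and $[a,b]=z^2$. By Plante's theorem $a$ and $b$ preserve a nonzero locally finite measure on $L$, for which the commutator $z^2$ has translation number zero. But $z^2$ has no fixed point in $L$, so its fundamental domains have positive measure. This is a contradiction.
\end{proof}

\end{document}
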